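# A short proof of the Gelaki–Westreich theorem on semisimple Hopf algebras of dimension pq

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the main theorem of Gelaki and Westreich on semisimple Hopf algebras of dimension $pq$, with one hypothesis removed. Apart from the Larson–Radford and Nichols–Zoeller theorems, it uses only linear algebra. A separate short argument, based on the class equation, removes the other hypothesis. Together they prove the Etingof–Gelaki classification without the Drinfeld double.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $0$, and $p<q$ are primes. Hopf algebras and modules are finite-dimensional over $k$. We write $G(A)$ for the group of grouplike elements of $A$. A semisimple Hopf algebra is *of Frobenius type* if the dimension of each simple module divides the dimension of the algebra.

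The main theorem of Gelaki and Westreich [GW, Theorem 2.6] concerns a semisimple Hopf algebra $A$ of dimension $pq$. It says that if $A^*$ is of Frobenius type and $G(A^*)\neq1$, then $A$ is a group algebra or the dual of one, and $|G(A)|\in\{p,pq\}$. We prove it in the following form, which also contains [GW, Theorem 2.7].

**Theorem A.** *Let $A$ be a semisimple Hopf algebra of dimension $pq$ such that $A^*$ is of Frobenius type. Then either $|G(A)|=pq$ and $A$ is a group algebra, or $|G(A)|=p$ and $A$ is the dual of a group algebra.*

By an independent argument we reprove a result of Etingof and Gelaki [EG].

**Theorem B.** *Every semisimple Hopf algebra of dimension $pq$ is of Frobenius type.*

Hence every semisimple Hopf algebra of dimension $pq$ is a group algebra or the dual of one.

### Previous work

Masuoka [Ma] settled the case $p=2$. For general $p$, the following approaches are known.

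- The proof in [GW] uses the class equation, the classification in prime dimension, crossed products, and an analysis of coideals in a Radford biproduct.
- Sommerhäuser [So, §9] proves the classification when $G(A)$ and $G(A^*)$ are both nontrivial. He uses his structure theory of Yetter–Drinfeld Hopf algebras over groups of prime order.
- Natale [Na] gives a proof by extension theory. Izumi and Kosaki [IK, Theorem IX.8] have a related structure theorem for Kac algebras.
- Etingof, Gelaki and Ostrik [EGO, §§6–7] give the shortest route to Theorem A that I know. Like ours, it needs no hypothesis on $G(A^*)$. They use Frobenius–Perron theory for module categories to show that a category of bimodules is pointed. They then apply categorical Morita duality, Ostrik's classification of module categories, and group cohomology.
- The proofs of Theorem B in [EG] and [EGO, §5] analyse the representations of the Drinfeld double. They start from the theorem that the dimensions of its simple modules divide $\dim A$. See [So, Introduction] for simplifications due to Tsang–Zhu and Schneider.

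Recently Zhen, Liu and Yu [ZLY] showed that every Hopf algebra of dimension $pq$ is semisimple. For the semisimple case they quote [EG].

### What is new

The statements are known, and the contribution is the proofs.

The proof of Theorem A quotes only the two foundational facts (F1) and (F2) below, which [GW] also uses. It needs none of the machinery listed above, not even the class equation. Its main point is that two particular matrices commute up to a scalar $c$, and that determinants give both $c^p=1$ and $c^{p-1}=1$.

The proof of Theorem B works with the characters of the Hopf algebra itself, and does not use its double. It is not needed for Theorem A.

## 2. Preliminaries

We use two standard theorems.

**(F1)** (Larson–Radford [LR1].) The dual of a semisimple Hopf algebra is semisimple.

**(F2)** (Nichols–Zoeller [NZ]; see [Mo, §3.1].) Let $\Gamma$ be a subgroup of $G(A)$. A subcoalgebra of $A$ that is stable under left (or right) multiplication by $\Gamma$ is a free $k\Gamma$-module. In particular, $|G(A)|$ divides $\dim A$.

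Fact (F2) is the freeness theorem for relative Hopf modules, applied to a subcoalgebra.

Let $H$ be a semisimple Hopf algebra. Its *blocks* are its simple two-sided ideals. The elements $g\in G(H^*)$ are the algebra maps $H\to k$, which we also regard as one-dimensional modules. Each gives two commuting algebra automorphisms of $H$:
$$L=L_g=(g\otimes\mathrm{id})\Delta,\qquad R=R_g=(\mathrm{id}\otimes g)\Delta .$$
They are the transposes of left and right multiplication by $g$ on $H^*$. The module $g\otimes V$ is $V$ with $h$ acting as $L(h)$, and $V\otimes g$ is $V$ with $h$ acting as $R(h)$. The Hopf algebra axioms give $SL=R^{-1}S$ and
$$\Delta L=(L\otimes \mathrm{id})\Delta,\qquad \Delta R=(\mathrm{id}\otimes R)\Delta,\qquad (R\otimes L^{-1})\Delta=\Delta. \tag{1}$$

Let $T$ be $L_g$ or $R_g$, and let $I$ be a $T$-stable sum of blocks. Then $I^*$ is a subcoalgebra of $H^*$, stable under multiplication by $g$ on the corresponding side. By (F2), the fixed space $I^T$ satisfies
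$$\dim I=\operatorname{ord}(g)\cdot\dim I^T. \tag{2}$$

## 3. Proof of Theorem A

Put $H=A^*$ and $G=G(A)$. By (F1), $H$ is semisimple. Since $q^2>pq$, every simple $H$-module has dimension $1$ or $p$. Thus $pq\equiv|G|\pmod{p^2}$, and (F2) gives $|G|\in\{p,pq\}$. If $|G|=pq$, then $A=kG$.

So assume that $G=\langle g\rangle$ has order $p$, and write $L=L_g$ and $R=R_g$. We shall show that $A$ is commutative. Below, $U$ and $V$ denote simple $H$-modules of dimension $p$.

**Step 1. We have $g\otimes V\cong V\cong V\otimes g$, and $V\otimes V^*$ has exactly $p-1$ simple summands of dimension $p$, counted with multiplicity.**

The multiplicity of $\gamma\in G$ in $V\otimes V^*$ is $\dim\operatorname{Hom}_H(\gamma\otimes V,V)$. This is at most $1$, and equals $1$ for $\gamma=1$. The number of one-dimensional summands is divisible by $p$, since all other summands have dimension $p$. So every $\gamma\in G$ occurs once, and there are $(p^2-p)/p=p-1$ other summands.

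In particular $g\otimes V\cong V$. Likewise $g^{-1}\otimes V^*\cong V^*$, which gives $V\otimes g\cong V$ by duality.

For each $V$ we can therefore choose $u_V,v_V\in GL(V)$ such that, as operators on $V$,
$$u_V\,h\,u_V^{-1}=L(h),\qquad v_V\,h\,v_V^{-1}=R(h)\qquad(h\in H).$$

**Step 2. The operators $u_V$ and $v_V$ commute.**

Since $LR=RL$, Schur's lemma gives $u_Vv_V=c\,v_Vu_V$ for a scalar $c$. Taking determinants gives $c^p=1$.

On $M=V\otimes V^*$ consider the operators
$$P=u_V\otimes 1,\qquad Q=v_V\otimes u_{V^*}^{-1}.$$
Then $PQ=c\,QP$. By (1), we have $PhP^{-1}=L(h)$ and $QhQ^{-1}=h$ on $M$. Hence, for every $U$, the formulas
$$\alpha(f)=P f u_U^{-1},\qquad \beta(f)=Qf$$
define invertible operators on $\operatorname{Hom}_H(U,M)$, and $\alpha\beta=c\,\beta\alpha$.

Taking determinants gives $c^{m_U}=1$, where $m_U$ is the multiplicity of $U$ in $M$. By Step 1, $\sum_U m_U=p-1$. So $c^{p-1}=1$, and therefore $c=1$.

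**Step 3. $H$ has a grouplike element of order $q$.**

By Step 1, $L$ and $R$ preserve the block $\operatorname{End}(V)$. They act on it as conjugation by $u_V$ and $v_V$. These two operators are diagonalizable, because their $p$-th powers are scalars.

By (2), the centralizer of $u_V$ has dimension $p$. The multiplicities $\mu_i$ of its eigenvalues thus satisfy $\sum\mu_i^2=p=\sum\mu_i$, so the eigenvalues are distinct. The same holds for $v_V$. By Step 2 the two operators have a common eigenbasis. So $L$ and $R$ fix the same subalgebra of $\operatorname{End}(V)$, namely the diagonal matrices.

Both $L$ and $R$ permute the $p$ one-dimensional blocks cyclically. In the sum of these blocks, both therefore fix exactly the multiples of the identity.

Consequently $K:=H^L=H^R$ is a product of copies of $k$, and $\dim K=q$ by (2). By (1),
$$\Delta(K)\subseteq (H^L\otimes H)\cap(H\otimes H^R)=K\otimes K.$$
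Also $S(K)\subseteq K$, since $SL=R^{-1}S$. Thus $K$ is a Hopf subalgebra isomorphic to $k^q$ as an algebra, so it is the algebra of functions on a group of order $q$. A nontrivial character of this cyclic group is a grouplike element $x\in H$ of order $q$.

**Step 4. $A$ is commutative.**

Apply Section 2 to $A$ and $x\in G(A^*)$, and let $T=L_x$ be the resulting automorphism of $A$. The scalar $x(g)$ is both a $p$-th and a $q$-th root of unity. So it equals $1$, and $T(g)=g$. By (2), $\dim A^T=p$. Hence $A^T=kG$, which is commutative.

Let $B\cong M_d(k)$ be a block of $A$. Since $d^2\le pq<q^2$, the prime $q$ does not divide $\dim B$. By (2), $B$ is not $T$-stable, so the blocks $B,TB,\dots,T^{q-1}B$ are distinct. The map
$$B\longrightarrow A^T,\qquad b\longmapsto b+Tb+\dots+T^{q-1}b$$
is therefore injective and multiplicative. So $B$ is commutative.

Thus $A\cong k^{pq}$ as an algebra, which means that $A^*$ has a basis of grouplike elements. ∎

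*Credit.* Step 1 is a standard count; see the proof of [EGO, Theorem 7.1]. The conclusion of Step 2 is a matrix counterpart of [EGO, Lemma 6.2], which is proved there using internal Homs and Frobenius–Perron dimensions. Twisted commutation relations on multiplicity spaces are familiar from near-group categories [Si]. The commutativity of $H^L$ appears in dual form in [NP, Lemma 4.7].

## 4. Proof of Theorem B

Let $H$ be semisimple of dimension $pq$. Let $C(H)\subseteq H^*$ be its character algebra, which has the irreducible characters as a basis. We need two more standard facts.

**(F3)** ([La], [LR1], [LR2].) The regular character $\lambda$ of $H$ spans the space of left integrals of $H^*$, which is also the space of right integrals. The same statement for $H^*$ gives the following. If $\psi$ is the character of an $H$-module $M$, then left multiplication by $\psi$ on $H^*$ has trace $\dim H\cdot\dim M^H$.

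**(F4)** (The class equation of Kac [Ka] and Zhu [Zh].) If $e$ is a primitive idempotent of $C(H)$, then $\dim eH^*$ divides $\dim H$.

The idempotent $e_0=\lambda/pq$ is central, and $\dim e_0H^*=1$. It therefore occurs in every decomposition $1=\sum_j e_j$ into orthogonal primitive idempotents of $C(H)$. For such a decomposition put $n_j=\dim e_jH^*$. Then
$$n_0=1,\qquad n_j\in\{1,p,q\},\qquad \sum_j n_j=pq. \tag{3}$$

**Lemma.** *A simple $H$-module $V$ whose dimension $d$ is coprime to $pq$ is one-dimensional.*

*Proof.* Identify the algebraic numbers in $k$ with those in $\mathbb C$. Let $\chi$ be the character of $V$, and let $y=\chi\cdot(\chi\circ S)$ be that of $V\otimes V^*$.

Left multiplication by $\chi$ on $C(H)$ has an integer matrix $N$ in the basis of irreducible characters. By the duality adjunction, the matrix of $y$ is $NN^{\mathsf T}$. This is diagonalizable, and its eigenvalues are nonnegative real algebraic integers. Refining the spectral idempotents of $y$, we can write
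$$y=\sum_j\theta_je_j,$$
with the $e_j$ as in (3) and algebraic integers $\theta_j\ge0$. By (F3),
$$\sum_j n_j\theta_j=pq,\qquad \sum_j n_j\theta_j^m\in pq\,\mathbb Z\quad(m\ge1). \tag{4}$$

*(a) If $n_j=1$, then $\theta_j=d^2$.* The right ideal $e_jH^*$ is one-dimensional, so there is $z\in G(H)$ with $e_jf=f(z)e_j$ for all $f\in H^*$. Equivalently, $\sum e_j(h_{(1)})h_{(2)}=e_j(h)z$ for all $h\in H$. Replacing $h$ by $hz$ shows that $h\mapsto e_j(hz)$ is an integral. So $e_j$ is a nonzero multiple of $h\mapsto\lambda(hz^{-1})$.

Both $e_j$ and $\lambda$ vanish on commutators, so
$$\lambda(hh'z^{-1})=\lambda(h'hz^{-1})=\lambda(hz^{-1}h')\qquad(h,h'\in H).$$
The trace form of the semisimple algebra $H$ is nondegenerate, so $z$ is central. It therefore acts on $V$ by a scalar, and $\theta_j=y(z)=\chi(z)\chi(z^{-1})=d^2$.

*(b) No $\theta_j$ is zero.* Suppose that $\theta_j=0$. By (a), $n_j$ is one of the primes $p,q$. Let $\ell$ be the other. Choose a maximal ideal $\mathfrak l$ containing $\ell$ in the ring of integers of the number field generated by the $\theta_i$. Put $J=\{i:\theta_i\in\mathfrak l\}$.

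The residue field is finite, so for some $m\ge1$ we have $\theta_i^m\equiv1\pmod{\mathfrak l}$ for all $i\notin J$. By (3) and (4),
$$\sum_{i\in J}n_i\equiv\sum_i n_i(1-\theta_i^m)\equiv0\pmod{\mathfrak l}.$$
So $\ell$ divides $\sum_{i\in J}n_i$.

Since $\ell\nmid d$, part (a) shows that $J$ contains no index $i$ with $n_i=1$. Thus $\sum_{i\in J}n_i=an_j+b\ell$ with $b\ge0$, and $a\ge1$ because $j\in J$. It follows that $\ell\mid a$, so this sum is at least $\ell n_j=pq$. This contradicts (3), because $0\notin J$.

*(c) Conclusion.* The product $\prod_j\theta_j^{n_j}$ is an algebraic integer. It is rational by (4) and Newton's identities, and positive by (b). So it is at least $1$.

The numbers $\theta_j$, taken with multiplicities $n_j$, thus have geometric mean at least $1$. Their arithmetic mean is $1$ by (4). By the equality case of the inequality of the means, they all equal $1$. In particular $d^2=\theta_0=1$. ∎

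Now let $d_1,\dots,d_r$ be the dimensions of the simple $H$-modules that are not one-dimensional. We may assume that $r\geq1$. Since $d_i<q$, the Lemma gives $p\mid d_i$. From $pq=|G(H^*)|+\sum d_i^2$ and (F2) we get $|G(H^*)|=p$. Hence $\dim C(H)=p+r$.

The sum in (3) therefore has at most $p+r$ terms. One of them is $n_0=1$, at most $p-1$ of them equal $q$, and the others are at most $p$. Thus
$$pq\le 1+(p-1)q+rp,$$
that is, $q-1\le rp$. It follows that
$$\sum_{i=1}^r d_i^2=p(q-1)\le rp^2 .$$
Since every $d_i$ is at least $p$, every $d_i$ equals $p$. This proves Theorem B. ∎

*Credit.* Reducing the power traces (4) modulo a prime was suggested by [ZLY, §3.2], where a congruence of this kind is used to prove semisimplicity. Part (c) is Burnside's argument that a nonlinear irreducible character of a finite group has a zero; see [Bu] for a version for fusion categories. The final count is adapted from the proof of [GW, Proposition 2.5].
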